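# POLYNOMIAL HULLS WHICH ARE BALLS AND CONTAIN NO ANALYTIC DISC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a polynomial hull can be a topological manifold and still have no analytic structure. Let $B$ be the closed unit ball of $\mathbf C^n$, $n\ge2$.

*There is a continuous function $u:B\to\mathbf R$ whose graph in $\mathbf C^{n+1}$ is the polynomial hull of the graph of $u|_{\partial B}$ and contains no analytic disc.*

The level sets of $u$ decompose $B$ into hulls without discs. All but two of them have topological dimension $2n-1$, the largest possible. In particular, there is a compact set $X\subset\mathbf C^2$ with $\check H^2(X;\mathbf Z)\neq0$ whose hull contains no disc. The proof rests on an extension theorem of Tietze type for real functions with polynomially convex preimages.

**Table of contents.**

1. Introduction.
2. Unions of Polynomially Convex Sets.
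3. Flat Functions and Their Graphs.
4. The Extension Theorem.
5. Generic Flat Functions.
6. Balls without Analytic Discs.
7. Hulls which Separate.

## 1. Introduction

In 1993 Shcherbina proved the following theorem [Sh].

**Theorem (Shcherbina).** *Let $G\subset\mathbf C\times\mathbf R$ be a bounded strictly convex domain, and let $X\subset\mathbf C^2$ be the graph of a continuous real function on $\partial G$. Then $\widehat X$ is the graph of a continuous function on $\overline G$, and $\widehat X-X$ is a disjoint union of analytic discs.*

Here
$$
\widehat X=\{x: |p(x)|\le\sup_X|p|\ \text{ for all polynomials } p\}
$$
is the **polynomial hull** of the compact set $X$, and $X$ is **polynomially convex** if $\widehat X=X$. An **analytic disc** is a non-constant holomorphic map from the unit disc $\Delta$, or its image.

No smoothness is assumed in this theorem. The same is true of an older result of Rudin [Ru], which implies that a hull that is a continuous graph over a plane domain is, away from $X$, the graph of a holomorphic map.

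General hulls, on the other hand, need not contain discs. The first example was given by Stolzenberg [St] and a second by Wermer [W]. Both have topological dimension at most 2. Since then hulls without discs have been made large [DL], and the set $X$ has been taken to be a smooth manifold [IKW], a closed surface in $\mathbf C^3$ [IS], or a homeomorphic copy of any uncountable compact subset of Euclidean space [I]. These last results prescribe the topology of $X$, but not that of $\widehat X$.

This leaves the problem of whether topology alone can force analytic structure. We consider two forms of it, neither of which, to our knowledge, has been answered before.

**Question A.** *If $\widehat X-X$ is a non-empty topological manifold, must it contain an analytic disc?*

**Question B.** *If $X\subset\mathbf C^2$ has $\check H^2(X;\mathbf Z)\ne0$, for instance if $X$ separates the sphere $S^3$, must $\widehat X$ contain an analytic disc?*

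Cohomology and linking are the classical means of proving that $\widehat X\neq X$ (see [B], [A$_2$]). For generic smooth 2-spheres in $S^3$, the hull detected in this way is indeed filled by discs [BK].

The answer to both questions is no. Our main result is the following.

**Theorem 6.1.** *Let $Z\subset\mathbf C^n$, $n\ge2$, be compact and polynomially convex. Then there is a continuous function $u:Z\to\mathbf R$ whose graph $\Gamma\subset\mathbf C^{n+1}$ has these properties:*

*(i) $\Gamma$ is the polynomial hull of the graph of $u|_{\partial Z}$.*

*(ii) $\Gamma$ contains no analytic disc.*

*Moreover, $u$ can be chosen uniformly as close as we wish to the real part of any given polynomial.*

When $Z$ is the ball of $\mathbf C^2$, this gives a 3-sphere in $\mathbf C^3$ whose hull is a 4-ball without discs. Thus the existence of discs, which holds for continuous graphs over $\mathbf C$ and for real continuous graphs over $\mathbf C\times\mathbf R$, fails over $\mathbf C^2$. Alexander [A$_1$] showed that the hull of the graph of any continuous function on $S^3$ projects onto the ball. We see that it can do so homeomorphically without containing a disc.

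**Corollary 6.2.** *For every $d\ge4$ there is a topological $(d-1)$-sphere in $\mathbf C^{\lceil d/2\rceil+1}$ whose polynomial hull is a closed $d$-ball bounded by that sphere and contains no analytic disc.*

Question B is answered by the level sets of the same function.

**Theorem 7.1.** *Let $u$ be as in Theorem 6.1 for the closed unit ball $B\subset\mathbf C^n$, chosen as in the proof of that theorem. For $\min u<c<\max u$ set $Y_c=u^{-1}(c)$ and $X_c=Y_c\cap\partial B$. Then:*

*(i) $Y_c=\widehat X_c$, and $Y_c$ contains no analytic disc.*

*(ii) $X_c$ separates $\partial B$, and $\check H^{2n-2}(X_c;\mathbf Z)\ne0$.*

*(iii) $Y_c-X_c$ has topological dimension $2n-1$.*

*(iv) The subsets $\{u<c\}$ and $\{u>c\}$ of the open ball are both pseudoconvex. For all but countably many $c$, each has $Y_c-X_c$ as its boundary in the open ball.*

The method is as follows. Call a continuous real function **flat** if the preimage of every closed set is polynomially convex. Real parts of polynomials are flat, and flat functions form a complete metric space. Unlike pluriharmonic functions, however, they can be altered on a hypersurface at a cost which does not depend on the hypersurface.

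**Theorem 4.4.** *Let $u$ be flat on $Z$, let $V$ be an algebraic hypersurface, and let $\varphi$ be flat on $Z\cap V$ with $|\varphi-u|\le\eta$ there. Then $\varphi$ extends to a flat function $v$ on $Z$ with $|v-u|\le5\eta$.*

We apply this to pairs of very close parallel hyperplanes. The function is made to jump between them more than any disc of a given size could follow. Baire's theorem then removes discs of all sizes.

**Remark.** The proof of Theorem 4.4 is modelled on that of Urysohn's Lemma, with the Oka–Weil Theorem in the role of normality. The use of thin polynomially convex obstacles to constrain level sets recalls the labyrinths of Globevnik [G] and of Alarcón, Globevnik and López [AGL].

**Note.** We do not settle Question A for 3-manifolds. Nor do we obtain a closed topological surface in $\mathbf C^2$ whose hull has no discs: the sets $X_c$ are not claimed to be manifolds.

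## 2. Unions of Polynomially Convex Sets

This section collects the known facts we need. A general reference is [S].

(1) Intersections and products of polynomially convex sets are polynomially convex. If $K_1\supset K_2\supset\cdots$ are compact, then the hull of $\bigcap K_j$ is $\bigcap\widehat K_j$.

(2) (Oka–Weil) A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set.

(3) (Rossi [Ro]) If $U$ is a relatively open subset of $\widehat K$ which does not meet $K$, then $U$ lies in the hull of its relative boundary in $\widehat K$.

(4) If $Z$ is compact and polynomially convex, $p$ is a polynomial and $C\subset\mathbf R$ is closed, then $Z\cap\{\operatorname{Re}p\in C\}$ is polynomially convex. This follows from Runge's theorem, since $\{|\zeta|\le R,\ \operatorname{Re}\zeta\in C\}$ has connected complement in $\mathbf C$.

(5) (Kallin [K]) If $K$ and $L$ are compact and polynomially convex, and $\max_K\operatorname{Re}p<\min_L\operatorname{Re}p$ for some polynomial $p$, then $K\cup L$ is polynomially convex.

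The next lemma is also well known (cf. [F]). We include the proof.

**Lemma 2.1.** *Let $V=\{q=0\}$ be an algebraic hypersurface. Let $K$ and $A$ be compact polynomially convex sets with $K\cap V\subset A\subset V$. Then $K\cup A$ is polynomially convex.*

**Proof.** We may assume $K\ne\emptyset$. Let $H$ be the hull of $K\cup A$. Given $x\notin K\cup V$, choose a polynomial $p$ with $p(x)=1>\sup_K|p|$. The polynomials $qp^N$ vanish on $A$, tend to zero uniformly on $K$, and equal $q(x)\neq0$ at $x$. Hence $H\subset K\cup V$.

It follows that $U=H-(K\cup A)$ is contained in $V$. Its relative boundary in $H$ therefore lies in $(K\cup A)\cap V=A$. By (3) we have $U\subset\widehat A=A$, and so $U$ is empty. ∎

## 3. Flat Functions and Their Graphs

From now on $Z\subset\mathbf C^n$ is a compact polynomially convex set. Sets defined by inequalities are understood to be subsets of $Z$.

**Definition 3.1.** A continuous function $u:Z\to\mathbf R$ is *flat* if $u^{-1}(C)$ is polynomially convex for every closed set $C\subset\mathbf R$. The set of flat functions, with the uniform metric, is denoted $\mathcal F(Z)$.

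Every closed set in $\mathbf R$ is an intersection of complements of bounded open intervals. By (1), then, $u$ is flat if and only if
$$
\{u\le a\}\cup\{u\ge b\}\quad\text{is polynomially convex whenever } a<b. \tag{3.1}
$$
By (4), real parts of polynomials are flat. If $u$ is flat, so is $\alpha u+\beta$ for real constants $\alpha,\beta$.

**Lemma 3.2.** *The metric space $\mathcal F(Z)$ is complete.*

**Proof.** Suppose $u_k\in\mathcal F(Z)$ and $|u_k-u|\le\epsilon_k\to0$. Let $C\subset\mathbf R$ be closed, and let $C_k$ be its closed $\epsilon_k$-neighborhood. Then $u^{-1}(C)=\bigcap_k u_k^{-1}(C_k)$, which is polynomially convex. ∎

**Proposition 3.3.** *Suppose $n\ge2$ and $u\in\mathcal F(Z)$. Then for every $c$, the set $u^{-1}(c)$ is the hull of $u^{-1}(c)\cap\partial Z$.*

**Proof.** The set $u^{-1}(c)$ is polynomially convex, so it contains the hull in question.

Conversely, let $x$ be an interior point of $Z$ with $u(x)=c$, and fix $\delta>0$. The set $K=\{|u-c|\ge\delta\}$ is polynomially convex and omits $x$. Hence there is a non-constant polynomial $p$ such that the hypersurface $W=\{z\in\mathbf C^n:p(z)=p(x)\}$ does not meet $K$. Since $W$ has pure dimension $n-1\ge1$, the maximum principle on $W$ places $x$ in the hull of
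$$
W\cap\partial Z\ \subset\ \partial Z\cap\{|u-c|\le\delta\}.
$$
Now let $\delta\to0$ and use (1). ∎

**Proposition 3.4.** *Suppose $n\ge2$ and $u\in\mathcal F(Z)$. Then the graph $\Gamma\subset\mathbf C^{n+1}$ of $u$ is the hull of the graph of $u|_{\partial Z}$.*

**Proof.** Proposition 3.3, applied in each hyperplane $\mathbf C^n\times\{c\}$, shows that $\Gamma$ is contained in this hull. It remains to prove that $\Gamma$ is polynomially convex.

By (1), $\widehat\Gamma\subset Z\times[\min u,\max u]$. Let $(x,c)$ be a point of this product with $u(x)\ne c$. Since $u^{-1}(c)$ is polynomially convex, there is a polynomial $f$ with $|f(x)|>1$ and $|f|<1$ on $u^{-1}(c)$. By compactness, $|f|<1$ on $\{|u-c|\le\delta\}$ for some $\delta>0$. Choose $M>\max_Z(u-c)^2$. For large $N$ the polynomial
$$
f(z)\Big(1-\frac{(t-c)^2}{M}\Big)^N
$$
has modulus at most 1 at all points $(z,t)\in\Gamma$, and modulus greater than 1 at $(x,c)$. Hence $(x,c)\notin\widehat\Gamma$. ∎

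## 4. The Extension Theorem

We first describe a way to build flat functions out of many unrelated polynomials. For polynomials $p$ and $q$, write $p\prec q$ if
$$
\operatorname{Re}p(x)\le1\ \ \Longrightarrow\ \ \operatorname{Re}q(x)<0\qquad\text{for all } x\in Z.
$$
This relation is transitive. Set $\chi(s)=\min\{1,\max\{0,s\}\}$.

**Lemma 4.1.** *If $p_0\prec p_1\prec\cdots\prec p_m$, then $w=\sum_{j=0}^m\chi(\operatorname{Re}p_j)$ is flat on $Z$. For $0\le j\le m$ one has*
$$
\begin{aligned}
\{w\le j+s\}&=\{\operatorname{Re}p_j\le s\}\qquad\text{if } 0\le s<1,\\
\{w\ge j+s\}&=\{\operatorname{Re}p_j\ge s\}\qquad\text{if } 0<s\le1.
\end{aligned}\tag{4.1}
$$

**Proof.** Where $\operatorname{Re}p_j\le1$, all terms of index greater than $j$ vanish, so that $w\le j+\chi(\operatorname{Re}p_j)$. Where $\operatorname{Re}p_j\ge0$, all terms of index less than $j$ equal 1, so that $w\ge j+\chi(\operatorname{Re}p_j)$. These two statements give (4.1).

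Now let $a<b$. By (4.1) and (4), each of the sets $K=\{w\le a\}$ and $L=\{w\ge b\}$ is polynomially convex. If both are non-empty, then $a=j+s$ with $0\le j\le m$ and $0\le s<1$. In that case $\operatorname{Re}p_j\le s$ on $K$, while $\operatorname{Re}p_j>s$ on the compact set $L$. By (5), $K\cup L$ is polynomially convex. This proves (3.1). ∎

For the rest of this section fix an algebraic hypersurface $V$ and a function $\varphi\in\mathcal F(Z\cap V)$. Sets defined by inequalities in $\varphi$ are subsets of $Z\cap V$.

**Lemma 4.2.** *Let $K,L\subset Z$ be disjoint compact sets with polynomially convex union, and let $s<t$. Suppose $\varphi\le s$ on $K\cap V$ and $\varphi\ge t$ on $L\cap V$. Then there is a polynomial $p$ with*
$$
\operatorname{Re}p<0\ \text{ on } K\cup\{\varphi\le s\}\qquad\text{and}\qquad\operatorname{Re}p>1\ \text{ on } L\cup\{\varphi\ge t\}.
$$

**Proof.** The hypotheses imply that the two displayed compact sets are disjoint. The set $A=\{\varphi\le s\}\cup\{\varphi\ge t\}$ is polynomially convex and contains $(K\cup L)\cap V$. By Lemma 2.1, $K\cup L\cup A$ is polynomially convex. Apply (2) to the function which equals $-1$ near the first set and $2$ near the second. ∎

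**Proposition 4.3.** *Let $u\in\mathcal F(Z)$ and $\eta>0$, and suppose $|\varphi-u|\le\eta$ on $Z\cap V$. Then for each integer $N\ge1$ there exists $v\in\mathcal F(Z)$ with*
$$
|v-u|\le4\eta\ \text{ on } Z\qquad\text{and}\qquad|v-\varphi|\le\eta/N\ \text{ on } Z\cap V.
$$

**Proof.** After adding the same constant to $u$ and $\varphi$, we may assume $u\ge\eta$, and so $\varphi\ge0$. Set $t_j=j\eta/N$. Call an index $j\geq 0$ *principal* if it is a multiple of $3N$, and fix a principal index $m$ with $t_m\ge\max u+\eta$. We shall find polynomials $p_0\prec p_1\prec\cdots\prec p_m$ such that

(a) for every $j$, $\ \operatorname{Re}p_j<0$ on $\{\varphi\le t_j\}$ and $\operatorname{Re}p_j>1$ on $\{\varphi\ge t_{j+1}\}$;

(b) for principal $j$, $\ \operatorname{Re}p_j<0$ on $\{u\le t_j-\eta\}$ and $\operatorname{Re}p_j>1$ on $\{u\ge t_{j+1}+\eta\}$.

*The principal indices.* Let $j$ be principal, and set
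$$
K=\{u\le t_j-\eta\},\qquad L=\{u\ge t_{j+1}+\eta\}.
$$
The union of these sets is polynomially convex because $u$ is flat. Since $|\varphi-u|\le\eta$, we have $\varphi\le t_j$ on $K\cap V$ and $\varphi\ge t_{j+1}$ on $L\cap V$. Lemma 4.2 gives a polynomial $p_j$ satisfying (a) and (b).

If $j<m$ is principal and $\operatorname{Re}p_j(x)\le1$, then by (b)
$$
u(x)<t_{j+1}+\eta\le t_j+2\eta=t_{j+3N}-\eta.
$$
Applying (b) again, we get $\operatorname{Re}p_{j+3N}(x)<0$. Thus $p_j\prec p_{j+3N}$.

*The remaining indices.* These are filled in one at a time. Suppose $k\ge j+2$, and that $p_j\prec p_k$ have been constructed and satisfy (a). Set
$$
K=\{\operatorname{Re}p_j\le1\},\qquad L=\{\operatorname{Re}p_k\ge0\}.
$$
Since $p_j\prec p_k$, we have $\operatorname{Re}p_j>1$ on $L$. So $K$ and $L$ are disjoint, and $K\cup L$ is polynomially convex by (4) and (5). Condition (a) gives $\varphi<t_{j+1}$ on $K\cap V$ and $\varphi>t_k\ge t_{j+2}$ on $L\cap V$.

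Lemma 4.2, with $s=t_{j+1}$ and $t=t_{j+2}$, now yields a polynomial $p_{j+1}$ which satisfies (a). Its real part is negative on $K$ and greater than 1 on $L$. This says precisely that $p_j\prec p_{j+1}\prec p_k$. Repeating this step between each pair of consecutive principal indices completes the chain.

*The estimates.* Define
$$
v=\frac\eta N\sum_{j=0}^m\chi(\operatorname{Re}p_j).
$$
This function is flat by Lemma 4.1.

If $x\in Z\cap V$, then $t_j\le\varphi(x)<t_{j+1}$ for some $j$ with $0\le j\le m$. By (a), the terms of index less than $j$ equal 1 at $x$, and those of index greater than $j$ vanish. Hence $t_j\le v(x)\le t_{j+1}$, and $|v(x)-\varphi(x)|\le\eta/N$.

Now let $x\in Z$ be arbitrary. Let $j\le m$ be the least principal index with $t_j\ge u(x)+\eta$. By (b) and (4.1),
$$
v(x)\le t_j<u(x)+4\eta.
$$
For the lower bound we may assume $u(x)\ge2\eta$, since $v\ge0$. Then there is a greatest principal index $j$ with $t_{j+1}+\eta\le u(x)$, and it satisfies $j\leq m$. By (b) and (4.1),
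$$
v(x)\ge t_{j+1}>u(x)-4\eta. \qquad ∎
$$

**Theorem 4.4.** *Let $u\in\mathcal F(Z)$ and $\varphi\in\mathcal F(Z\cap V)$ satisfy $|\varphi-u|\le\eta$ on $Z\cap V$, where $\eta>0$. Then there exists $v\in\mathcal F(Z)$ with $v=\varphi$ on $Z\cap V$ and $|v-u|\le5\eta$ on $Z$.*

**Proof.** Set $v_0=u$. Applying Proposition 4.3 repeatedly with $N=5$, we obtain $v_k\in\mathcal F(Z)$ with
$$
|v_k-\varphi|\le5^{-k}\eta\ \text{ on } Z\cap V\qquad\text{and}\qquad|v_{k+1}-v_k|\le4\cdot5^{-k}\eta\ \text{ on } Z.
$$
By Lemma 3.2 the limit $v$ is flat. It equals $\varphi$ on $Z\cap V$, and $|v-u|\le4\eta\sum_{k\geq0}5^{-k}=5\eta$. ∎

## 5. Generic Flat Functions

**Theorem 5.1.** *Let $Z\subset\mathbf C^n$ be compact and polynomially convex. The functions $u\in\mathcal F(Z)$ which are constant on no analytic disc in $Z$ form a dense $G_\delta$ subset of $\mathcal F(Z)$.*

After a dilation we may assume that $Z$ lies in the closed unit ball. For $1\le i\le n$ and $0<\epsilon\le1$ define
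$$
\begin{aligned}
\mathcal D_{i,\epsilon}&=\{h:\Delta\to Z\ \text{ holomorphic}:\ |h_i'(0)|\ge\epsilon\},\\
\mathcal G_{i,\epsilon}&=\{u\in\mathcal F(Z):\ u\circ h\ \text{ is non-constant for every } h\in\mathcal D_{i,\epsilon}\}.
\end{aligned}
$$
The set in Theorem 5.1 is the intersection of the sets $\mathcal G_{i,1/k}$ over all $i$ and all integers $k\ge1$. By Lemma 3.2 and Baire's theorem, it suffices to show that each $\mathcal G_{i,\epsilon}$ is open and dense. We may take $i=1$.

We use a standard estimate of Landau type.

**Lemma 5.2.** *Let $h\in\mathcal D_{1,\epsilon}$ and set $\rho=\epsilon^2/8$. There is a holomorphic map $g$ from the disc $\{|z-h_1(0)|<\rho\}$ into $h(\Delta)$ with $g_1(z)=z$. It satisfies $|g'|\le2/\rho$ for $|z-h_1(0)|<\rho/2$.*

**Proof.** Write $h_1(\zeta)=a_0+a_1\zeta+r(\zeta)$, where $r$ vanishes to second order at 0. All Taylor coefficients of $h_1$ have modulus at most 1. On the circle $|\zeta|=\epsilon/4$ we therefore have
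$$
|r(\zeta)|\le2|\zeta|^2=\rho\qquad\text{and}\qquad|a_1\zeta|\ge2\rho.
$$
By Rouché's theorem, for $|z-a_0|<\rho$ the equation $h_1(\zeta)=z$ has exactly one solution $\sigma(z)$ inside this circle, counted with multiplicity. The function $\sigma$ is holomorphic. Set $g=h\circ\sigma$. Since $|g|\le1$, the bound on $g'$ is Cauchy's estimate. ∎

**Proof of Theorem 5.1.** *Openness.* Suppose $u_k\to u$ in $\mathcal F(Z)$, and that $u_k\circ h^k$ is constant for some $h^k\in\mathcal D_{1,\epsilon}$. By Montel's theorem a subsequence of the maps $h^k$ converges to some $h\in\mathcal D_{1,\epsilon}$, and then $u\circ h$ is constant. Thus the complement of $\mathcal G_{1,\epsilon}$ is closed.

*Density.* Fix $u\in\mathcal F(Z)$ and $\eta>0$. Choose a finite set $S\subset\mathbf C$ such that every point of $\overline\Delta$ is at distance less than $\rho/4$ from $S$. Then choose $\tau\in(0,\rho/4)$ so small that $S\cap(S+\tau)=\emptyset$ and
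$$
|u(x)-u(y)|<\eta\qquad\text{for all } x,y\in Z \text{ with } |x-y|\le2\tau/\rho. \tag{5.1}
$$
Let $V$ be the union of the hyperplanes $z_1=a$ for $a\in S\cup(S+\tau)$. Define $\varphi$ on $Z\cap V$ by
$$
\varphi=u\ \ \text{ where } z_1\in S,\qquad\varphi=u+\eta\ \ \text{ where } z_1\in S+\tau.
$$
For each closed $C\subset\mathbf R$, the set $\varphi^{-1}(C)$ is a finite union of polynomially convex sets lying in distinct parallel hyperplanes. Adding these one at a time by Lemma 2.1, we see that the union is polynomially convex. So $\varphi$ is flat. By Theorem 4.4 it has a flat extension $v$ with $|v-u|\le5\eta$.

We claim that $v\in\mathcal G_{1,\epsilon}$. Let $h\in\mathcal D_{1,\epsilon}$, let $g$ be as in Lemma 5.2, and choose $a\in S$ with $|a-h_1(0)|<\rho/4$. The points $x=g(a)$ and $y=g(a+\tau)$ belong to $h(\Delta)$. Their first coordinates are $a$ and $a+\tau$, and $|x-y|\le2\tau/\rho$. By (5.1),
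$$
v(y)-v(x)=\eta+u(y)-u(x)>0.
$$
Hence $v\circ h$ is non-constant. As $\eta$ was arbitrary, $\mathcal G_{1,\epsilon}$ is dense. ∎

## 6. Balls without Analytic Discs

**Theorem 6.1.** *Let $Z\subset\mathbf C^n$, $n\ge2$, be compact and polynomially convex. Given a polynomial $p$ and $\epsilon>0$, there exists $u\in\mathcal F(Z)$ with $|u-\operatorname{Re}p|<\epsilon$ whose graph $\Gamma\subset\mathbf C^{n+1}$ has these properties:*

*(i) $\Gamma$ is the polynomial hull of the graph of $u|_{\partial Z}$.*

*(ii) $\Gamma$ contains no analytic disc.*

**Proof.** Since $\operatorname{Re}p$ is flat, Theorem 5.1 provides $u\in\mathcal F(Z)$ within $\epsilon$ of $\operatorname{Re}p$ which is constant on no analytic disc. Statement (i) is Proposition 3.4.

A holomorphic map $\Delta\to\Gamma$ has the form $(h,u\circ h)$. Its last component is real-valued and holomorphic, hence constant. By the choice of $u$, the map $h$ is constant too. This proves (ii). ∎

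**Corollary 6.2.** *For every $d\ge4$ there is a topological $(d-1)$-sphere in $\mathbf C^{\lceil d/2\rceil+1}$ whose polynomial hull is a closed $d$-ball bounded by that sphere and contains no analytic disc.*

**Proof.** For $d=2n$, apply Theorem 6.1 to the closed unit ball $B\subset\mathbf C^n$.

For $d=2n+1$, take the product $\Gamma\times[0,1]\subset\mathbf C^{n+2}$. It is polynomially convex and contains no disc. Its boundary sphere contains $\partial\Gamma\times[0,1]$, whose hull is already all of $\Gamma\times[0,1]$. ∎

**Remark 6.3.** In the language of uniform algebras, the case $d=4$ reads as follows. The algebra generated by $z_1$, $z_2$ and $u$ on $B\subset\mathbf C^2$ has the 4-ball as its maximal ideal space and the 3-sphere as its Shilov boundary. Yet its maximal ideal space contains no analytic disc.

**Remark 6.4.** The hypothesis $n\ge2$ cannot be dropped. If $Z=\overline\Delta$, then by Rudin's theorem [Ru] property (i) forces $u$ to be holomorphic in $\Delta$, and so constant.

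## 7. Hulls which Separate

**Theorem 7.1.** *Let $B\subset\mathbf C^n$, $n\ge2$, be the closed unit ball, and let $u\in\mathcal F(B)$ be constant on no analytic disc. For $\min u<c<\max u$ set $Y_c=u^{-1}(c)$ and $X_c=Y_c\cap\partial B$. Then:*

*(i) $Y_c=\widehat X_c$, and $Y_c$ contains no analytic disc.*

*(ii) $X_c$ separates $\partial B$, and $\check H^{2n-2}(X_c;\mathbf Z)\ne0$.*

*(iii) $Y_c-X_c$ has topological dimension $2n-1$.*

*(iv) The subsets $\{u<c\}$ and $\{u>c\}$ of the open ball are both pseudoconvex. For all but countably many $c$, each has $Y_c-X_c$ as its boundary in the open ball.*

**Proof.** The function $u$ is non-constant, so the range of $c$ is not empty. Statement (i) follows from Proposition 3.3 and the hypothesis on $u$.

Proposition 3.3 also shows that every value of $u$ is taken on $\partial B$. Hence $u-c$ takes both signs there, and $\partial B-X_c$ is disconnected. By Alexander duality,
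$$
\check H^{2n-2}(X_c;\mathbf Z)\ \cong\ \widetilde H_0(\partial B-X_c;\mathbf Z)\ \ne\ 0.
$$
This proves (ii).

The set $Y_c-X_c$ separates the open ball, so its dimension is at least $2n-1$. It has no interior, because it contains no disc, so its dimension is less than $2n$. (For both facts see [HW, Ch. IV].) This proves (iii).

The part of $\{u<c\}$ in the open ball is the increasing union of the interiors of the polynomially convex sets $\{u\le c-1/k\}$. It is therefore pseudoconvex, and the same argument applies to $\{u>c\}$. Finally, a point of $Y_c-X_c$ lies in the closure of both sets unless $u$ has a local extremum there. Each local extreme value is the supremum or infimum of $u$ on some member of a countable base, so there are only countably many such values. This proves (iv). ∎

A set of dimension $2n$ in $\mathbf C^n$ has interior points, so the dimension in (iii) cannot be increased. Taking $n=2$ answers Question B. Moreover, if $u$ is chosen close to $\operatorname{Re}z_2$, then $X_0$ lies in an arbitrarily thin band about an equatorial 2-sphere of $S^3$ and separates the two sides of that band.

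**Remark 7.2.** Suppose a level set of $u$ were a $C^2$ hypersurface near some point where $u-c$ changes sign. By (iv) it would be Levi-flat there, and so would contain discs. For $n=2$ the same conclusion holds if it were merely a continuous graph [Sh]. Theorem 7.1 shows that some such regularity is indispensable, even for a set which is polynomially convex and divides the ball into two pseudoconvex parts.
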